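\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\overline{E}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Alg}{\mathrm{Alg}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{thm*}{Theorem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\st}{st}
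\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title[The profinite Galois correspondence]
{The Galois correspondence for arbitrary profinite Galois extensions of
ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a $k$-local profinite $G$-Galois extension of a commutative ring
spectrum. Behrens and Davis proved the forward direction of the Galois
correspondence for closed subgroups of $G$, and computed the function
spectra between the resulting homotopy fixed point spectra, assuming that
$E$ is consistent and profaithful and that $G$ has finite virtual
cohomological dimension. We extend both theorems to all profinite Galois
extensions. When $E_k$ is connected, we also prove the converse direction
of the correspondence, for the localizations that they consider. For
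$k = E(n)$, $K(n)$, or $T(n)$ with $n \ge 1$, we show that every profaithful
$G$-Galois extension is consistent if and only if the Sylow $p$-subgroups
of $G$ are finite. As an application, we characterize the Devinatz-Hopkins
spectra $E_n^{hH}$ as the $K(n)$-local $\THH$-\'etale commutative ring
spectra over which $E_n$ is a faithful algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BD}, Behrens and Davis carry one direction of Rognes's Galois
correspondence \cite{Rognes} from finite groups to profinite groups. We
first recall their setting. Fix a spectrum $k$, with Bousfield localization
$(-)_k$. A map $R \to B$ of $k$-local commutative ring spectra, with a
finite group $Q$ acting on $B$ over $R$, is a \emph{$k$-local $Q$-Galois
extension} if the maps
$$ R \to B^{hQ} \qquad \text{and} \qquad (B \wedge_R B)_k \to \Map(Q,B) $$
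are equivalences. An $R$-algebra $B$ is \emph{faithful} if
$(B \wedge_R Z)_k \simeq \ast$ only for those $R$-modules $Z$ with
$Z_k \simeq \ast$.

\begin{defn}[{\cite[Defs.~1.0.4, 6.2.1]{BD}}]\label{def:galois}
Let $G$ be a profinite group and $A$ a $k$-local commutative ring spectrum.
A \emph{$k$-local profinite $G$-Galois extension} of $A$ is the
(unlocalized) colimit $E$ of a $G$-equivariant directed system of $k$-local
$G/U_\alpha$-Galois extensions $E_\alpha$ of $A$. Here the $U_\alpha$ are
cofinal among the open normal subgroups, and
$E_\alpha \simeq E_\beta^{hU_\alpha/U_\beta}$ for $\alpha \le \beta$. The
extension is
\begin{enumerate}
\item \emph{profaithful} if each $E_\alpha$ is faithful over $A$;
\item \emph{consistent} if the map from $A$ to the totalization
$A^\wedge_{k,E}$ of the Amitsur complex $(E^{\wedge_A \bullet+1})_k$ is an
equivalence.
\end{enumerate}
\end{defn}

The main theorems of \cite{BD}, Theorems~7.2.1 and 7.3.1, have four
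hypotheses. The extension must be consistent, it must be profaithful, the
group $G$ must have finite virtual cohomological dimension (finite vcd),
and $k$ must be of the following kind.

\begin{assumption}\label{assumption}
There are a smashing localization $(-)_T$ and a finite spectrum $M$ with
$(-)_k \simeq ((-)_T)_M$.
\end{assumption}

In this paper, none of the four is in force unless we say so. For a closed
subgroup $H$ of $G$, let $E^{h_kH}$ be the homotopy fixed points of $E$ in
the $k$-local model structure on discrete $H$-spectra
\cite[Sec.~6.1]{BD}. Under Assumption~\ref{assumption}, this is the
spectrum $(E^{hH})_k$ which appears in the theorems of Behrens and Davis
(Lemma~\ref{lem:compare}). We call $E$ \emph{weakly consistent} if
$A \to E^{h_kG}$ is an equivalence. Consistency implies weak consistency,
and the two agree when Assumption~\ref{assumption} holds and $G$ has finite
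vcd (Corollary~\ref{cor:weak}).

We also need one more localization. An $A$-module $Z$ is
\emph{$E$-acyclic} if $(E \wedge_A Z)_k \simeq \ast$, and $L_E$ denotes the
Bousfield localization of $A$-modules which kills these modules. Using $L_E$
in place of $(-)_k$ above gives the notion of an \emph{$E$-local} Galois
extension. Our first result is the forward direction of the Galois
correspondence.

\begin{thm*}[\ref{thm:forward}]
Let $E$ be any $k$-local profinite $G$-Galois extension of $A$, and let $H$
be a closed subgroup of $G$.
\begin{enumerate}
\item Up to $H$-equivariant $k$-local equivalence, $E$ is a weakly
consistent $k$-local profinite $H$-Galois extension of $E^{h_kH}$. This
extension is profaithful if the original one is.
\item Let $H$ be normal. Then $E' = \colim_\alpha E^{h_kHU_\alpha}$ is an
$E$-local profinite $G/H$-Galois extension of $E^{h_kG}$, and
$$ L_E E' \simeq E^{h_kH}, \qquad (E')^{h_kG/H} \simeq E^{h_kG}. $$
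If $E$ is profaithful, then $E'$ is a profaithful $k$-local extension.
\item In (2), suppose that $E$ is profaithful, $G$ has finite vcd, and
Assumption~\ref{assumption} holds. Then $E'_k \simeq E^{h_kH}$, and $E'$ is
consistent.
\end{enumerate}
\end{thm*}

Under the hypotheses of \cite{BD}, parts (1) and (3) recover
\cite[Thm.~7.2.1]{BD}, and they remove the requirement made there that
$G/H$ have finite vcd for $E'$ to be consistent. The functor $L_E$ in (2)
cannot be omitted: the equivalence $E'_k \simeq E^{h_kH}$ can fail if
either profaithfulness or finite vcd is dropped from (3)
(Section~\ref{sec:examples}). The formula for function spectra needs no
such correction.

\begin{thm*}[\ref{thm:funcspec}]
For any $k$-local profinite $G$-Galois extension $E$ of $A$, and any closed
subgroups $H$ and $K$, we have
$$ F_A(E^{h_kH}, E^{h_kK}) \simeq
\holim_{H \le U \le_o G} (E[G/U])^{h_kK}. $$
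Under Assumption~\ref{assumption}, this says that
$F_A((E^{hH})_k,(E^{hK})_k) \simeq ((E[[G/H]])^{hK})_k$.
\end{thm*}

Both theorems come from describing homotopy fixed points as
$E$-localizations. That idea is due to Ben-Moshe, Carmeli, Schlank, and
Yanovski, who identify hypersheafification with levelwise localization at
the stalk for extensions with faithful finite stages
\cite[Cor.~5.9]{BMCSY}. We prove a form of their result that does not use
faithfulness, and we extend it to closed subgroups. Related descent results
are due to Davis \cite{Davisint}, Torii \cite{Torii}, and Clausen and
Mathew \cite{CM}. Faithful Galois extensions are classified in the work of
Mathew \cite{Mathew} and Keidar \cite{Keidar}.

The converse direction is not treated in \cite{BD}. For a finite Galois
extension $A \to B$ with $B$ connected (that is, $\pi_0B$ has exactly two
idempotents), Rognes shows that a separable intermediate algebra over which
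$B$ is faithful is a homotopy fixed point spectrum
\cite[Thm.~11.2.2]{Rognes}. For profinite groups we replace separability by
\emph{local separability} (Definition~\ref{def:sep}). This is a variant of
Ramzi's ind-separability \cite{Ramzi}, and it holds for filtered colimits of
separable algebras.

\begin{thm*}[\ref{thm:converse}]
Suppose that Assumption~\ref{assumption} holds and that $E_k$ is connected.
Then $H \mapsto (E^{hH})_k$ is a bijection from the closed subgroups of $G$
to the equivalence classes of factorizations $A \to C \to E_k$ in which $C$
is an $E$-local, connected, locally separable commutative $A$-algebra.
\end{thm*}

Behrens and Davis knew of no inconsistent extension, and they suggested that
consistency might be automatic. It is now known that it is not: by
\cite{BMCSY} and the disproof of the telescope conjecture \cite{BHLS}, the
cyclotomic $\ZZ_p^\times$-extension of the $T(n)$-local sphere is
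inconsistent for $n \ge 2$. We show that inconsistency is not peculiar to
telescopes, and we determine the groups for which it occurs.

\begin{thm*}[\ref{thm:consistency}]
Let $k$ be a $p$-local spectrum with $K(n) \wedge k \not\simeq \ast$ for
some $0 < n < \infty$. Then all profaithful $k$-local profinite $G$-Galois
extensions are consistent if and only if the Sylow $p$-subgroups of $G$ are
finite.
\end{thm*}

This applies to $k = S_{(p)}$, $S/p$, $E(n)$, $K(n)$, and $T(n)$. The
counterexamples exist for $k = S$ as well.

For Morava $E$-theory, the converse direction has a sharper form. Let
$\GG_n$ be the extended Morava stabilizer group, and let $E_n^{hH}$ be the
spectra of Devinatz and Hopkins \cite{DH}.

\begin{thm*}[\ref{thm:morava}]
Let $C \to E_n$ be a map of $K(n)$-local commutative ring spectra. Then $C$
is equivalent over $E_n$ to $E_n^{hH}$, for a (unique) closed subgroup $H$
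of $\GG_n$, if and only if $C \to \THH(C)$ is a $K(n)$-local equivalence
and $E_n$ is faithful over $C$.
\end{thm*}

Mathew classified the finite covers of the $K(n)$-local sphere
\cite[Thm.~10.9]{Mathew}. In the theorem above, $C$ is not assumed to be
built from finite covers, or from dualizable algebras of any kind.

Here is an outline. Section~\ref{sec:presheaves} translates homotopy fixed
points into the language of presheaves. Section~\ref{sec:galois} proves the
descent theorem. Section~\ref{sec:closed} treats closed subgroups and
function spectra, and Section~\ref{sec:converse} proves the converse
direction. Section~\ref{sec:inconsistent} constructs inconsistent
extensions, and Section~\ref{sec:morava} deals with Morava $E$-theory.

\section{Discrete $G$-spectra as presheaves}\label{sec:presheaves}

This section collects standard material in the form that we need. We
describe $k$-local homotopy fixed points by means of presheaves on the orbit
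category, record how the description behaves under change of groups, and
compare $X^{h_kG}$ with $(X^{hG})_k$. Except when referring to the model
categories of \cite{BD}, we work in $\infty$-categories \cite{HA}.

\subsection{Hyperlocal presheaves}

Let $\Orb_G$ be the category of orbits $G/U$ with $U$ open. A
\emph{presheaf} is a functor $\cF$ from $\Orb_G^{\mathrm{op}}$ to spectra.
Its \emph{stalk} is
$$ \st \cF = \colim_{U \le_o G} \cF(G/U). $$
The stalk preserves colimits and objectwise smash products. A \emph{stalk
equivalence} is a map which induces a $k$-local equivalence on stalks. We
call $\cF$ \emph{$k$-hyperlocal} if the mapping spectrum $\map(\cZ,\cF)$ is
trivial whenever $\st \cZ$ is $k$-acyclic. Such presheaves are closed under
limits and shifts. They satisfy
\begin{equation}\label{eq:sheaf}
\cF(G/U) \simeq \cF(G/V)^{hU/V} \qquad (V \trianglelefteq_o U \le_o G),
\end{equation}
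because this map is corepresented by a stalk equivalence.

A discrete $G$-spectrum $X$ has a presheaf of strict fixed points
$\underline{X}(G/U) = X^U$. We say that $\cF$ \emph{models} $X$ if it is
joined to $\underline{X}$ by a zig-zag of stalk equivalences.

\begin{lem}\label{lem:model}
If $\cF$ is $k$-hyperlocal and models $X$, then there are natural
equivalences $\cF(G/U) \simeq X^{h_kU}$.
\end{lem}

\begin{proof}
The stalk of a strict presheaf of symmetric spectra is a discrete
$G$-spectrum. This functor is left adjoint to $X \mapsto \underline{X}$,
and the counit is an isomorphism. Give presheaves the projective model
structure, and discrete $G$-spectra the $k$-local one, with fibrant
replacement $X_{f_kG}$. The left adjoint preserves cofibrations and all
weak equivalences, so the derived counit is an equivalence. Hence the right
derived functor $X \mapsto \underline{X_{f_kG}}$ is fully faithful, and its
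image consists of the presheaves that are local for the stalk equivalences.
It follows that $\cF \simeq \underline{X_{f_kG}}$. Finally, $X_{f_kG}$ is
$k$-locally fibrant as a discrete $U$-spectrum \cite[Prop.~6.1.9]{BD}.
\end{proof}

\subsection{Change of groups}\label{sec:change}

We extend every presheaf to the orbits $G/H$ with $H$ closed by left Kan
extension, so that
$$ \cF(G/H) = \colim_{H \le U \le_o G} \cF(G/U). $$
We shall use three facts.
\begin{enumerate}
\item The presheaf $\cF|_H(O) = \cF(G \times_H O)$ on $\Orb_H$ has the same
stalk as $\cF$. If $\cF$ models $X$, then $\cF|_H$ models $X$ as a discrete
$H$-spectrum, since $X^V = \colim_{V \le U \le_o G} X^U$ for $V$ closed.
\item If $H$ is normal and $\cF$ is $k$-hyperlocal, then so is the
restriction of $\cF$ to $\Orb_{G/H} \subseteq \Orb_G$. Indeed, the left
adjoint of restriction sends $\cZ$ to $O \mapsto \cZ(H \backslash O)$, and
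so it preserves stalks.
\item If $\cF$ models $X$ and $O$ is a finite discrete $G$-set, then
$O' \mapsto \cF(O')[\Hom_G(O',O)]$ models $X[O] = X \wedge O_+$, with the
diagonal action, naturally in $O$.
\end{enumerate}

\subsection{Localized homotopy fixed points}

The next lemma is \cite[Prop.~6.1.7(3)]{BD} without the hypothesis of
finite vcd.

\begin{lem}\label{lem:compare}
Under Assumption~\ref{assumption}, let $X$ be a $T$-local discrete
$G$-spectrum. Then $X^{hG}$ is $T$-local, and $(X^{hG})_k \simeq X^{h_kG}$.
\end{lem}

\begin{proof}
Let $\cF$ be the $S$-hyperlocal presheaf $G/U \mapsto X^{hU}$. The map
$\cF \to S_T \wedge \cF$ is an equivalence on stalks, so it has a
retraction. Thus $\cF$ has $T$-local values. Moreover, every map
$\cZ \to \cF$ factors through $S_T \wedge \cZ$, so $\map(\cZ,\cF)$ is
trivial whenever $\st\cZ$ is $T$-acyclic.

Since $M$ is finite, $(-)_M \simeq F(W,-)$ for a spectrum $W$ in the
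localizing subcategory generated by $DM$ \cite[Thm.~3.3.5]{HPS}. So
$F(W,\cF)$ is the objectwise $k$-localization of $\cF$, and it models $X$.
If $\st\cZ$ is $k$-acyclic, then $W \wedge \st\cZ$ is $T$-acyclic, and
$\map(\cZ,F(W,\cF)) \simeq \map(W \wedge \cZ,\cF)$ is trivial. Now apply
Lemma~\ref{lem:model}.
\end{proof}

Under Assumption~\ref{assumption}, every module over a $k$-local ring
spectrum is $T$-local. So the lemma applies to $E$ and to $E[G/U]$.

\section{Descent for profinite Galois extensions}\label{sec:galois}

We first note some properties of finite Galois extensions that hold without
faithfulness. We then pass to profinite extensions and show that homotopy
fixed points compute $E$-localization. Last, we examine groups of finite
vcd. From now on we write
$$ X \otimes_R Y = (X \wedge_R Y)_k. $$

\subsection{Finite extensions}\label{sec:finite}

Let $R \to B$ be a $k$-local $Q$-Galois extension, with $Q$ finite. Then
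$B$ is a $k$-locally dualizable $R$-module \cite[Prop.~6.2.1]{Rognes}. So
base change to $B$ preserves limits and function objects of $k$-local
modules.

\begin{lem}\label{lem:finite} $\quad$
\begin{enumerate}
\item If $Y$ is a $k$-local $B$-module with a semilinear $Q$-action, then
$B \otimes_R Y^{hQ} \to Y$ is an equivalence.
\item If $B \to B'$ is a $Q$-equivariant map of $k$-local commutative ring
spectra and $R' = (B')^{hQ}$, then $B' \simeq B \otimes_R R'$, and
$R' \to B'$ is $Q$-Galois.
\item If $P \le Q$, then $B \otimes_R B^{hP} \simeq \Map(Q/P,B)$, and
$B^{hP} \to B$ is $P$-Galois.
\end{enumerate}
The extensions in (2) and (3) are faithful if $R \to B$ is.
\end{lem}

\begin{proof}
The map $B \otimes_R Y \to \Map(Q,Y)$ given by
$b \otimes y \mapsto (b \cdot qy)_q$ differs by an automorphism of the
target from a base change of $B \otimes_R B \simeq \Map(Q,B)$. So it is an
equivalence. It takes the action on the factor $Y$ to the translation
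action, and passing to homotopy fixed points gives (1).

For (2), apply (1) to $Y = B'$. It follows that
$B' \otimes_{R'} Z \simeq B \otimes_R Z$ for every $R'$-module $Z$. This
gives the claim about faithfulness, and for $Z = B'$ it gives the Galois
condition.

In (3), we have $B \otimes_R B^{hP} \simeq \Map(Q,B)^{hP} \simeq
\Map(Q/P,B)$. So $B \otimes_R -$ takes the map
$B \otimes_{B^{hP}} B \to \Map(P,B)$ to the equivalence
$\Map(Q \times_{Q/P} Q,B) \to \Map(Q \times P,B)$. The cofiber of the
former map is a $k$-local $B$-module, hence a retract of its base change,
hence trivial. Finally, if $B \otimes_{B^{hP}} Z$ is trivial, then
$B \otimes_R Z$ is killed by base change along
$\Map(Q/P,B) \to \Map(Q,B)$, and so it is trivial too.
\end{proof}

In the other direction, a faithful dualizable $R$-algebra $B$ with
$Q$-action is Galois as soon as $B \otimes_R B \to \Map(Q,B)$ is an
equivalence, since $R \to B^{hQ}$ may be tested after base change to $B$.
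Therefore faithful Galois extensions are preserved by base change and by
smash products.

\subsection{Galois presheaves}

Write $G_\alpha = G/U_\alpha$. A profinite Galois extension $E$ determines
a presheaf of commutative $A$-algebras
$$ \cE(O) = \colim_\alpha
\Map(U_\alpha \backslash O, E_\alpha)^{hG_\alpha}, $$
where each colimit is eventually constant. It models $E$, because both $\cE$
and $\underline{E}$ receive stalk equivalences from
$\colim_\alpha \underline{E_\alpha}$. Its values are $k$-local,
$\cE(G/G) = A$, and for each $\alpha$:
\begin{enumerate}
\item[(a)] $A \to \cE(G/U_\alpha)$ is a $k$-local $G_\alpha$-Galois
extension;
\item[(b)] $\cE(G/U) \simeq \cE(G/U_\alpha)^{hU/U_\alpha}$ whenever
$U_\alpha \le U$.
\end{enumerate}
We call a presheaf of $k$-local commutative ring spectra with these
properties a \emph{$G$-Galois presheaf}. Evaluating a projectively cofibrant
strict representative of such a presheaf on the orbits $G/U_\alpha$ gives
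back an extension as in Definition~\ref{def:galois}. We use the two notions
interchangeably.

Put $\bE = E_k$. For a profinite set $\Pi$, let
$\cC(\Pi) = \Map^c(\Pi,\bE)_k$. The functor $\cC$ takes cofiltered limits
to $k$-local filtered colimits. It takes fiber products to relative tensor
products, since it does so on finite sets. By Lemma~\ref{lem:finite}(3),
\begin{equation}\label{eq:splitfinite}
E_\alpha \otimes_A \cE(O) \simeq \Map(O,E_\alpha)
\qquad \text{if $U_\alpha$ acts trivially on $O$.}
\end{equation}
Passing to colimits, we get an equivalence
\begin{equation}\label{eq:split}
\bE \otimes_A \cE(G/H) \simeq \cC(G/H)
\end{equation}
for each closed subgroup $H$, natural in the orbit $G/H$. Its component at
a point of $G/H$ is induced by the corresponding $G$-map $G \to G/H$.

\subsection{The descent theorem}

The $E$-acyclic modules form an ideal, so $L_E$ preserves commutative
algebras and modules over them. An \emph{$E$-equivalence} is a map with
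$E$-acyclic cofiber. Every $E$-local $A$-module is $k$-local, and every
$k$-local $E$-module is $E$-local. In particular,
\begin{equation}\label{eq:Emod}
\text{an $E$-equivalence between $E$-modules is a $k$-local equivalence.}
\end{equation}
For profaithful extensions, the following should be compared with
\cite[Cor.~5.9]{BMCSY}.

\begin{thm}\label{thm:descent}
For every $A$-module $X$, the presheaf $O \mapsto L_E(\cE(O) \wedge_A X)$
is $k$-hyperlocal and models $E \wedge_A X$. In particular,
$$ (E \wedge_A X)^{h_kG} \simeq L_E X. $$
\end{thm}

\begin{proof}
The presheaf $\cE \wedge_A X$ models $E \wedge_A X$. Its map to
$L_E(\cE \wedge_A X)$ is a map of $\cE$-modules and an objectwise
$E$-equivalence, so it is a stalk equivalence by (\ref{eq:Emod}).

Let $Y = L_EX$ and $D(O) = F_A(\cE(O),A)$, and consider the natural map
$$ \cE(O) \otimes_A Y \to \cF(O) := F_A(D(O),Y). $$
The target is $E$-local. For large $\alpha$, base change to $E_\alpha$
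makes $\cE(O)$ finite free, by (\ref{eq:splitfinite}), and it preserves
function objects. So this map becomes an equivalence over $E_\alpha$, and
hence it is an $E$-equivalence. Therefore
$\cF \simeq L_E(\cE \wedge_A X)$. The same reasoning shows that the natural
maps
$$ \bE \otimes_A D(O) \to F_A(\cE(O),\bE) \leftarrow \bE[O] $$
are equivalences.

For any presheaf $\cZ$, we have
$$ \map(\cZ,\cF) \simeq F_A(N,Y), \qquad
N = \int^{O} \cZ(O) \wedge D(O). $$
The underlying set of $O$ is $\colim_U \Hom_G(G/U,O)$, so the Yoneda lemma
identifies the coend $\int^O \cZ(O) \wedge O_+$ with $\st\cZ$. Hence
$$ \bE \otimes_A N \simeq
\Bigl( \int^O \cZ(O) \wedge \bE[O] \Bigr)_k
\simeq (\bE \wedge \st\cZ)_k. $$
If $\st\cZ$ is $k$-acyclic, then $N$ is $E$-acyclic, and $F_A(N,Y)$ is
trivial. So $\cF$ is $k$-hyperlocal, and Lemma~\ref{lem:model} gives the
last claim.
\end{proof}

\begin{cor}\label{cor:weak}
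The extension $E$ is weakly consistent if and only if $A$ is $E$-local.
Consistent extensions are weakly consistent. The converse holds under
Assumption~\ref{assumption} if $G$ has finite vcd.
\end{cor}

\begin{proof}
The first claim is the case $X = A$. The second holds because
$A^\wedge_{k,E}$ is a limit of $E$-local modules. Under the hypotheses of
the third, consistency is equivalent to $A \simeq (E^{hG})_k$
\cite[Cor.~6.3.2]{BD}, so Lemma~\ref{lem:compare} applies.
\end{proof}

\subsection{Groups of finite vcd}

\begin{prop}\label{prop:vcd}
Suppose that Assumption~\ref{assumption} holds, $G$ has finite vcd, and $E$
is consistent and profaithful.
\begin{enumerate}
\item The algebra $\bE$ is faithful over $A$. Thus every $k$-local
$A$-module is $E$-local.
\item If $C \to \bE$ is a map of commutative $A$-algebras, then
$A \simeq A^\wedge_{k,C}$.
\end{enumerate}
\end{prop}

\begin{proof}
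Choose $\alpha$ such that $U_\alpha$ has cohomological dimension
$d < \infty$. For an $A$-module $X$, put
$Y(X) = E_\alpha \wedge_A X \wedge M$. On $A$-modules, smashing with $M$
takes values in $k$-local spectra and inverts $k$-local equivalences. So
$Y$ preserves limits of $k$-local modules, and $Y(X) \simeq \ast$ only if
$X_k \simeq \ast$.

By (\ref{eq:split}), the homotopy groups of the cosimplicial spectrum
$\bE^{\otimes_A \bullet+1} \otimes_A Y(X)$ form the continuous cochain
complex of $G$ with coefficients in
$$ \pi_*(E \wedge_A Y(X)) \cong
\Map(G_\alpha, \pi_*(E \wedge_A X \wedge M)). $$
By Shapiro's lemma, its Bousfield-Kan spectral sequence has
$$ E_2^{s,*} = H^s_c(U_\alpha; \pi_*(E \wedge_A X \wedge M)). $$
This vanishes for $s > d$ and commutes with wedges in $X$. So the spectral
sequence converges strongly, and the totalization commutes with wedges in
$X$. The map from $Y(X)$ to the totalization is an equivalence for $X = A$,
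by consistency, and therefore for all $X$. If $X$ is $E$-acyclic, then the
totalization is trivial, and so $X_k \simeq \ast$. This proves (1).

Let $I$ and $I_C$ be the fibers of $A \to \bE$ and $A \to C$. The fiber of
the map from $A$ to the $s$th partial totalization of the Amitsur complex
of $C$ is $I_C^{\otimes s+1}$, and likewise for $\bE$
\cite[Prop.~2.14]{MNN}. By the vanishing line,
$I^{\otimes d+1} \otimes_A Y(X) \to Y(X)$ is zero on homotopy groups. The
same holds for $I_C$, since $I_C \to A$ factors through $I$. Taking
$X = I_C^{\otimes s}$, we see that the tower
$\{\pi_*Y(I_C^{\otimes s})\}_s$ is pro-zero. Hence
$Y(\lim_s I_C^{\otimes s})$ is trivial, and so is $\lim_s I_C^{\otimes s}$.
\end{proof}

\section{Homotopy fixed points for closed subgroups}\label{sec:closed}

Here $k$, $G$, and $E$ are arbitrary. We identify $E^{h_kH}$ for every
closed subgroup $H$. From this we deduce the forward direction of the
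Galois correspondence and the formula for function spectra.

\subsection{A localized colimit formula}

For $H$ closed, define a commutative $A$-algebra and a presheaf on $\Orb_H$
by
$$ B_H = L_E\,\cE(G/H), \qquad \cE_H(O) = L_E\,\cE(G \times_H O). $$
Thus $\cE_H(H/V) = B_V$ and $B_{\{e\}} = \bE$. By (\ref{eq:split}),
\begin{equation}\label{eq:splitB}
\bE \otimes_A B_H \simeq \cC(G/H).
\end{equation}
The following theorem takes the place of \cite[Thm.~7.1.1]{BD}.

\begin{thm}\label{thm:closed}
The presheaf $\cE_H$ is a $k$-hyperlocal $H$-Galois presheaf which models
$E$. It is profaithful if $E$ is. In particular,
$$ E^{h_kH} \simeq B_H = L_E \colim_{H \le U \le_o G} \cE(G/U). $$
\end{thm}

We need to know that $E$-localization does not depend on the base ring.

\begin{lem}\label{lem:base}
For a $B_H$-module $Z$, we have $\bE \otimes_{B_H} Z \simeq \ast$ if and
only if $\bE \otimes_A Z \simeq \ast$. A $B_H$-module is $\bE$-local over
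$B_H$ if and only if it is $E$-local over $A$.
\end{lem}

\begin{proof}
The module $\bE \otimes_{B_H} Z$ is a base change of $\bE \otimes_A Z$,
which gives one implication. For the other, (\ref{eq:splitB}) gives
$$ \bE \otimes_A (\bE \otimes_{B_H} Z) \simeq
\cC(G) \otimes_{\cC(G/H)} (\bE \otimes_A Z). $$
The projection $G \to G/H$ has a continuous section
\cite[I.1.2, Prop.~1]{Serre}. So the map of algebras $\cC(G/H) \to \cC(G)$
has a retraction, and is therefore faithful.

If $Z$ is an acyclic $A$-module, then $B_H \wedge_A Z$ is an acyclic
$B_H$-module. Conversely, an acyclic $B_H$-module is acyclic over $A$, so
its bar resolution exhibits it as a colimit of modules of this form. This
proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The map $\cE|_H \to \cE_H$ is a map of algebras and an objectwise
$E$-equivalence. By (\ref{eq:Emod}) it is a stalk equivalence, so $\cE_H$
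models $E$.

Fix $\alpha$, and put
$$ V = H \cap U_\alpha, \qquad Q = H/V \cong HU_\alpha/U_\alpha, \qquad
R = \cE(G/HU_\alpha) \simeq E_\alpha^{hQ}. $$
By Lemma~\ref{lem:finite}(3), $R \to E_\alpha$ is $Q$-Galois. The map
$G/V \to G/U_\alpha$ induces a $Q$-equivariant map $E_\alpha \to B_V$. By
Lemma~\ref{lem:finite}(2), $B_V^{hQ} \to B_V$ is a $k$-local $Q$-Galois
extension, faithful if $E_\alpha$ is faithful over $A$, and
$E_\alpha \otimes_R B_V^{hQ} \simeq B_V$.

On the other hand, $G/V$ is the fiber product of $G/U_\alpha$ and $G/H$
over $G/HU_\alpha$. So $E_\alpha \otimes_R B_H \to B_V$ is an
$E$-equivalence, by (\ref{eq:split}) and (\ref{eq:splitB}). If $Z$ is the
cofiber of $B_H \to B_V^{hQ}$, it follows that
$$ \cC(G/U_\alpha) \otimes_{\cC(G/HU_\alpha)} (\bE \otimes_A Z)
\simeq \bE \otimes_A (E_\alpha \otimes_R Z) \simeq \ast. $$
Thus $Z$ is $E$-acyclic. It is also $E$-local, so $B_H \simeq B_V^{hQ}$.
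This is condition (a) for $\cE_H$, with respect to the cofinal system
$\{H \cap U_\alpha\}$. If $V \le H' \le H$, then $H' \cap U_\alpha = V$,
and the same argument gives $B_{H'} \simeq B_V^{hH'/V}$. This is
condition~(b).

We may now apply Theorem~\ref{thm:descent} to the Galois presheaf $\cE_H$.
It says that the objectwise $\bE$-localization of $\cE_H$ over $B_H$ is
$k$-hyperlocal. By Lemma~\ref{lem:base}, this localization is $\cE_H$
itself.
\end{proof}

\subsection{The forward direction}

\begin{thm}\label{thm:forward}
Let $H$ be a closed subgroup of $G$.
\begin{enumerate}
\item Up to $H$-equivariant $k$-local equivalence, $E$ is a weakly
consistent $k$-local profinite $H$-Galois extension of $E^{h_kH}$. This
extension is profaithful if the original one is.
\item Let $H$ be normal. Then $E' = \colim_\alpha E^{h_kHU_\alpha}$ is an
$E$-local profinite $G/H$-Galois extension of $E^{h_kG}$, and
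$$ L_E E' \simeq E^{h_kH}, \qquad (E')^{h_kG/H} \simeq E^{h_kG}. $$
If $E$ is profaithful, then $E'$ is a profaithful $k$-local extension.
\item In (2), suppose that $E$ is profaithful, $G$ has finite vcd, and
Assumption~\ref{assumption} holds. Then $E'_k \simeq E^{h_kH}$, and $E'$ is
consistent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of part (1)]
By Theorem~\ref{thm:closed}, $\cE_H$ is such an extension. It is weakly
consistent because it is $k$-hyperlocal.
\end{proof}

\begin{proof}[Proof of part (2)]
The restriction of $\cE_G$ to $\Orb_{G/H}$ has stalk $E'$, and it is
$k$-hyperlocal by Section~\ref{sec:change}. So
$(E')^{h_kG/H} \simeq B_G$, and (\ref{eq:sheaf}) supplies all of the fixed
point conditions in the definition of a Galois extension. For
$U = HU_\alpha$, the map $B_U \otimes_{B_G} B_U \to \Map(G/U,B_U)$ is an
$E$-equivalence by (\ref{eq:splitB}). Hence $E'$ is an $E$-local Galois
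extension. The map $\cE(G/H) \to E'$ is a colimit of $E$-equivalences, so
$L_EE' \simeq B_H$.

If $E$ is profaithful, then $B_G \to B_{U_\alpha}$ is a faithful $k$-local
$G_\alpha$-Galois extension, by part (1). The homotopy fixed points of a
faithful finite Galois extension under a normal subgroup form a faithful
Galois extension for the quotient group \cite[Thm.~7.2.3]{Rognes}. This
applies to $B_U \simeq B_{U_\alpha}^{hU/U_\alpha}$.
\end{proof}

\begin{proof}[Proof of part (3)]
By part (1) and Corollary~\ref{cor:weak}, the extension $\cE_G$ of $B_G$
satisfies the hypotheses of Proposition~\ref{prop:vcd}. By the first part
of that proposition and Lemma~\ref{lem:base}, $E'_k$ is $E$-local. The
second part, applied to $E' \to \bE$, says that $E'$ is consistent.
\end{proof}

\subsection{Function spectra}

\begin{thm}\label{thm:funcspec}
For closed subgroups $H$ and $K$ of $G$, we have
$$ F_A(E^{h_kH}, E^{h_kK}) \simeq
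\holim_{H \le U \le_o G} (E[G/U])^{h_kK}, $$
where $K$ acts diagonally. Under Assumption~\ref{assumption}, this says that
$$ F_A((E^{hH})_k,(E^{hK})_k) \simeq ((E[[G/H]])^{hK})_k. $$
\end{thm}

\begin{proof}
Let $O \in \Orb_G$ and $O' \in \Orb_K$. A $K$-map $O' \to O$ extends to a
$G$-map $G \times_K O' \to O$, and so it induces a map of algebras
$\cE(O) \to \cE_K(O')$. Extending linearly gives a map
$$ \psi : \cE_K(O')[\Hom_K(O',O)] \to F_A(\cE(O),\cE_K(O')), $$
natural in both variables. Suppose that $U_\alpha$ acts trivially on $O$
and that $O' = K/(K \cap U_\alpha)$. Then $\Hom_K(O',O) = O$, and
$\cE_K(O')$ is a $k$-local $E_\alpha$-algebra. So $\psi$ is an equivalence
by (\ref{eq:splitfinite}).

For fixed $O$, it follows that $\psi$ is a stalk equivalence of presheaves
on $\Orb_K$. Its source models $E[O]$, by Section~\ref{sec:change}. Its
target is $k$-hyperlocal, since the $A$-modules $X$ for which
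$F_A(X,\cE_K)$ is $k$-hyperlocal include $A$ and are closed under colimits
and shifts. Lemma~\ref{lem:model} now gives
$$ (E[O])^{h_kK} \simeq F_A(\cE(O),B_K), $$
naturally in $O$. As $B_K$ is $E$-local, we also have
$$ F_A(B_H,B_K) \simeq F_A(\cE(G/H),B_K) \simeq
\holim_{H \le U \le_o G} F_A(\cE(G/U),B_K). $$
This proves the first formula. By definition, $(E[[G/H]])^{hK}$ is
$\holim_U (E[G/U])^{hK}$. Under Assumption~\ref{assumption},
$k$-localization commutes with limits of $T$-local spectra
\cite[Cor.~6.1.3]{BD}. So the second formula follows from
Lemma~\ref{lem:compare}.
\end{proof}

\section{The converse direction}\label{sec:converse}

Throughout this section, Assumption~\ref{assumption} holds and $\bE$ is
connected. Nothing is assumed about consistency, faithfulness, or the group
$G$. We use idempotents to attach a profinite $G$-set to each commutative
$A$-algebra, and then we single out the algebras that come from orbits.

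\subsection{Idempotents}

Let $\Idem(R)$ be the Boolean algebra of idempotents in $\pi_0R$. For a
finite set $\Pi$, the ring spectrum $\Map(\Pi,S)$ is \'etale over $S$. So
the space of commutative ring maps $\Map(\Pi,S) \to R$ is the discrete set
of decompositions of $1$ into orthogonal idempotents indexed by $\Pi$
\cite[Cor.~7.5.4.6]{HA}. In particular, $\Idem$ preserves limits. For
$\Sigma \subseteq \Idem(R)$, we write $R[\Sigma^{-1}]$ for the $k$-local
algebra obtained by inverting $\Sigma$.

\begin{lem}\label{lem:idem}
Let $\{R_i\}$ be a filtered diagram of $k$-local commutative ring spectra,
and let $R = (\colim_i R_i)_k$. Then $\colim_i \Idem(R_i) \to \Idem(R)$ is
a bijection.
\end{lem}

\begin{proof}
Put $P_i = R_i \wedge M$ and $P = R \wedge M$. Since $\colim_i R_i$ is
$T$-local, its map to $R$ is an $M$-local equivalence. Hence
$$ \pi_0\End_R(P) = \pi_0(R \wedge M \wedge DM)
\cong \colim_i \pi_0\End_{R_i}(P_i), $$
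and likewise for the tensor squares of these modules. An idempotent of
$R_i$ or $R$ which acts as zero on $P_i$ or $P$ splits off a summand that
is both $M$-local and $M$-acyclic, so it is zero. Thus idempotents are
determined by their actions on these modules, and injectivity follows.

Let $e \in \Idem(R)$. For some $i$, the action of $e$ on $P$ is induced by
an idempotent $\epsilon \in \pi_0\End_{R_i}(P_i)$ with
$\epsilon \otimes (1-\epsilon) = 0$. So $P_i \simeq P' \vee P''$, where
$P'$ is the image of $\epsilon$, both summands are dualizable, and
$P' \otimes_{R_i} P'' \simeq \ast$. Let $R'$ and $R''$ be the Bousfield
localizations of $R_i$ at $P'$ and $P''$, formed in $k$-local
$R_i$-modules. They are commutative $R_i$-algebras. The dual $DP''$ is a
retract of $DP'' \otimes P'' \otimes DP''$, so it is $P'$-acyclic, and
$$ R' \otimes_{R_i} P'' \simeq F_{R_i}(DP'',R') \simeq \ast. $$
Symmetrically, $R'' \otimes_{R_i} P' \simeq \ast$. So
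$R_i \to R' \times R''$ is an equivalence after smashing with $M$, and
hence it is an equivalence. The idempotent $(1,0)$ acts on $P_i$ as
$\epsilon$, and therefore it maps to $e$.
\end{proof}

For a $\cC(\Pi)$-module $Z$ and a point $x \in \Pi$, the \emph{germ} of $Z$
at $x$ is $Z_x = Z \otimes_{\cC(\Pi)} \cC(\{x\})$. It is obtained by
inverting the idempotents of the clopen neighborhoods of $x$.

\begin{lem}\label{lem:germ}
A map of $k$-local $\cC(\Pi)$-modules which is an equivalence on all germs
is an equivalence.
\end{lem}

\begin{proof}
Let $Z$ be the cofiber, and let $z \in \pi_*(k \wedge Z)$. Each point of
$\Pi$ has a clopen neighborhood whose idempotent kills $z$. Finitely many
of these cover $\Pi$, so $z = 0$.
\end{proof}

\subsection{Split algebras}

Let $C$ be an $E$-local commutative $A$-algebra, and let $\Pi(C)$ be the
Stone space of the Boolean algebra
$$ \Idem(\bE \otimes_A C) \cong \colim_\alpha \Idem(E_\alpha \otimes_A C). $$
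This isomorphism, from Lemma~\ref{lem:idem}, shows that $G$ acts discretely
on the Boolean algebra. So $\Pi(C)$ is an inverse limit of finite discrete
$G$-sets. Each $E_\alpha \otimes_A C$ is $E$-local, because $E_\alpha$ is
dualizable. By Theorem~\ref{thm:descent} and (\ref{eq:sheaf}), the maps in
the colimit are inclusions of fixed points, and
$C \simeq (E_\alpha \otimes_A C)^{hG_\alpha}$. Therefore
\begin{equation}\label{eq:invariant}
\Idem(C) \cong \{\text{$G$-invariant clopen subsets of $\Pi(C)$}\}.
\end{equation}
An algebra map $\iota : C \to \bE$ extends to a map
$\bE \otimes_A C \to \bE$, and so it determines a point
$x_\iota \in \Pi(C)$. We have $x_{g\iota} = gx_\iota$ for $g \in G$.

There is a tautological map of $\bE$-algebras
$\cC(\Pi(C)) \to \bE \otimes_A C$, and we call $C$ \emph{split} if it is an
equivalence. By Lemma~\ref{lem:idem}, the Stone space of $\Idem(\cC(\Pi))$
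is $\Pi$. So $C$ is split whenever the $\bE$-algebra $\bE \otimes_A C$ has
the form $\cC(\Pi)$. The following statements are then immediate.
\begin{enumerate}
\item The algebra $B_H$ is split, and $\Pi(B_H) = G/H$ as a $G$-set. The
canonical map $\iota_H : B_H \to \bE$ determines the point $eH$.
\item If $C$ and $C'$ are split, then so is $L_E(C \otimes_A C')$, and its
$G$-set is $\Pi(C) \times \Pi(C')$.
\item If $C$ is split and $\Sigma \subseteq \Idem(C)$, then
$L_E(C[\Sigma^{-1}])$ is split, and its $G$-set is the intersection of the
clopen sets belonging to $\Sigma$.
\item A map of split algebras that induces a bijection on $\Pi$ is an
equivalence.
\end{enumerate}

\subsection{Locally separable algebras}

\begin{defn}\label{def:sep}
An $E$-local commutative $A$-algebra $C$ is \emph{locally separable} if
there is a set $\Sigma$ of idempotents of $L_E(C \otimes_A C)$ such that
multiplication induces an $E$-equivalence
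$$ L_E(C \otimes_A C)[\Sigma^{-1}] \to C. $$
\end{defn}

Separability is the case of a single idempotent. Suppose that $C$ is an
$E$-local filtered colimit of separable algebras $C_i$. Inverting the
idempotent of $C_i$ turns $C \otimes_A C$ into $C \otimes_{C_i} C$,
$E$-locally, and the colimit of these is $C$. So $C$ is locally separable.

\begin{thm}\label{thm:converse}
Suppose that Assumption~\ref{assumption} holds and that $\bE$ is connected.
\begin{enumerate}
\item For closed subgroups $H$ and $K$, the space of commutative
$A$-algebra maps $(E^{hH})_k \to (E^{hK})_k$ is the discrete set $(G/H)^K$.
\item Let $\iota : C \to \bE$ be a map of $E$-local commutative
$A$-algebras. Then $C$ is equivalent over $\bE$ to $(E^{hH})_k$, for some
closed subgroup $H$, if and only if $C$ is connected and locally separable.
In that case $H = \{ g \in G : g\iota \simeq \iota \}$.
\end{enumerate}
\end{thm}

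\begin{proof}[Proof of part (1)]
We have $(E^{hH})_k \simeq B_H$, and this algebra is connected by
(\ref{eq:invariant}). Let $O \in \Orb_G$, choose $U_\alpha$ acting
trivially on $O$, and put $V = K \cap U_\alpha$. Since $B_V$ is a connected
$E_\alpha$-algebra, (\ref{eq:splitfinite}) shows that the natural map
$O = \Hom_G(G/V,O) \to \Alg_A(\cE(O),B_V)$ is an equivalence. Taking
homotopy fixed points for $K/V$ gives $\Alg_A(\cE(O),B_K) \simeq O^K$. Now
pass to the limit over the orbits $O = G/U$ with $H \le U$.
\end{proof}

\begin{proof}[Proof of part (2)]
The diagonal of $G/H \times G/H$ is the intersection of the preimages of
the diagonals of $G/U \times G/U$, for $H \le U \le_o G$. These are
invariant clopen sets. By (\ref{eq:invariant}) they define idempotents of
$L_E(B_H \otimes_A B_H)$, and inverting them yields $B_H$, by the
properties of split algebras. So $B_H$ is locally separable as well as
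connected. By part (1), $H$ is the stabilizer of $\iota_H$.

Conversely, let $C$ be connected and locally separable, and put
$x = x_\iota$. By (\ref{eq:invariant}), every finite quotient of the
$G$-set $\Pi(C)$ is transitive. By compactness, $\Pi(C)$ is transitive. So
$\Pi(C) \cong G/H$, where $H$ is the stabilizer of $x$, a closed subgroup.

\emph{The algebra $C$ is split.} The base change of the multiplication of
$C$ along $\iota \otimes 1 : C \otimes_A C \to \bE \otimes_A C$ is the map
$\bE \otimes_A C \to \bE$ which defines $x$. By local separability and
(\ref{eq:Emod}), this map is obtained by inverting a set of idempotents.
These are neighborhoods of $x$, and every other clopen neighborhood of $x$
also maps to $1$ in $\bE$. So $\bE \to (\bE \otimes_A C)_x$ is an
equivalence. The automorphism $g \otimes 1$ of $\bE \otimes_A C$ covers the
automorphism $g$ of $\bE$, so the same holds for the germ at $gx$. By
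transitivity and Lemma~\ref{lem:germ}, $C$ is split.

\emph{The algebra $C$ is equivalent to $B_H$.} The algebra
$L_E(C \otimes_A B_H)$ is split, with $G$-set $G/H \times G/H$. Let
$\Sigma'$ consist of the idempotents given by the invariant clopen
neighborhoods of the diagonal, and put
$$ C' = L_E\bigl(L_E(C \otimes_A B_H)[\Sigma'^{-1}]\bigr). $$
Then $C'$ is split, and $\Pi(C')$ is the diagonal. So both of the maps
$C \to C' \leftarrow B_H$ are equivalences. The map $\iota \cdot \iota_H$
to $\bE$ determines the point $(eH,eH)$. It therefore sends $\Sigma'$ to
$1$ and factors through $C'$, so the two equivalences lie over $\bE$.
\end{proof}

\section{Inconsistent extensions}\label{sec:inconsistent}

Fix a prime $p$ and a height $0 < n < \infty$. We call a Galois extension
\emph{global} if it is $S$-local. We first build global extensions in which
the $K(n)$-cohomology of the finite quotients of the Galois group survives.
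We use them to decide when consistency is automatic, and then to show that
Theorem~\ref{thm:forward} is sharp. An earlier example of a sheaf on finite
$\ZZ_p$-sets that is not hypercomplete is due to Wieland
\cite[Sec.~4.1]{CM}.

\subsection{A supply of global extensions}

The ring in the next lemma is the ring of functions on a punctured affine
cone over the $d$-fold join of $Q$, in the manner of a Stanley-Reisner
ring. The idea of producing Galois extensions from punctured spectra is
taken from Mathew \cite{Mathewres}.

\begin{lem}\label{lem:supply}
For every finite group $Q$, there is a faithful global $Q$-Galois extension
$B^{hQ} \to B$ such that the unit $K(n) \to K(n) \wedge B$ has a
$Q$-equivariant retraction.
\end{lem}

\begin{proof}
Let $S[t] = \Sigma^\infty_+\mathbb{N}$, graded with $t$ in weight one and
augmented by $t \mapsto 0$. Form the graded commutative $S[t]$-algebra with
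$Q$-action
$$ R = \Map(Q,S[t]) \times_{\Map(Q,S)} S. $$
Then $R[t^{-1}] \simeq \Map(Q,S[t^{\pm 1}])$, and the weight zero part of
$R \to R[t^{-1}]$ is the unit $S \to \Map(Q,S)$. For $d \ge 1$, regard
$R^{\wedge d}$ as an algebra over $S[t_1,\ldots,t_d]$, write
$t_I = \prod_{j \in I} t_j$, and put
$$ B = \lim_{\emptyset \ne I \subseteq \{1,\ldots,d\}}
R^{\wedge d}[t_I^{-1}]. $$
For $I$ nonempty, we have $B[t_I^{-1}] \simeq R^{\wedge d}[t_I^{-1}]$.

\emph{The extension is faithful and Galois.} Each
$R^{\wedge d}[t_I^{-1}]$ has $\Map(Q,S)$ as a smash factor, so its Tate
spectrum vanishes. The same is then true of the finite limit $B$. So the
homotopy fixed points of these spectra are homotopy orbits, and
$B^{hQ}[t_I^{-1}] \simeq B[t_I^{-1}]^{hQ}$. It follows that
$Z \simeq \lim_I Z[t_I^{-1}]$ for $Z = B^{hQ}$, and hence for every
$B^{hQ}$-module $Z$. We may therefore check faithfulness and the Galois
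condition after inverting each $t_j$. The ring $B[t_j^{-1}]$ receives an
equivariant map from $\Map(Q,S)$, so Lemma~\ref{lem:finite}(2) applies.

\emph{The retraction exists for large $d$.} Let $J$ be the fiber of
$S \to \Map(Q,S)$. The summand of $B$ of weight $(0,\ldots,0)$ contains the
unit, and it is the cofiber of $J^{\wedge d} \to S$. So it suffices to show
that $K(n) \wedge J^{\wedge d} \to K(n)$ is equivariantly null. By duality
and $K(n)$-linearity, this holds if the class of the map
$S \to K(n) \wedge (DJ)^{\wedge d}$ vanishes in
$\pi_0(K(n) \wedge (DJ)^{\wedge d})^{hQ}$.

Now $DJ$ is the cofiber of $Q_+ \to S^0$. So the Tate spectrum of
$K(n) \wedge (DJ)^{\wedge d}$ is $K(n)^{tQ}$, which is trivial by the
theorem of Greenlees and Sadofsky \cite{GS}. Hence
$$ \colim_d\, (K(n) \wedge (DJ)^{\wedge d})^{hQ} \simeq
\bigl(\colim_d K(n) \wedge (DJ)^{\wedge d}\bigr)_{hQ} \simeq \ast, $$
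because $S \to DJ$ is non-equivariantly null. The class therefore vanishes
for large $d$.
\end{proof}

\begin{cons}\label{cons}
Let $Q_1, Q_2, \ldots$ be finite groups, and let $P$ be a closed subgroup
of $\prod_m Q_m$, with image $P_m$ in $Q_1 \times \cdots \times Q_m$.
Choose $B_m$ for $Q_m$ as in Lemma~\ref{lem:supply}, and put
$$ R_m = B_1 \wedge \cdots \wedge B_m, \qquad A_m = R_m^{hP_m}, \qquad
A = \colim_m A_m. $$
By Section~\ref{sec:finite}, $A_m \to R_m$ is a faithful global
$P_m$-Galois extension, and so is its base change
$A \to A \wedge_{A_m} R_m$. For $j \le m$, the equivariant map
$$ A \wedge_{A_j} R_j \to (A \wedge_{A_m} R_m)^{h\ker(P_m \to P_j)} $$
is an equivalence by Lemma~\ref{lem:finite}(2), since the homotopy fixed
points of $P_j$ on the target are $A$. So
$$ E = \colim_m A \wedge_{A_m} R_m \simeq \colim_m R_m $$
is a profaithful global $P$-Galois extension of $A$. Applying the
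retractions one factor at a time gives compatible equivariant retractions
$K(n) \wedge R_m \to K(n)$.
\end{cons}

\subsection{When consistency is automatic}

\begin{thm}\label{thm:consistency}
Let $G$ be a profinite group.
\begin{enumerate}
\item If $k$ is $p$-local and the Sylow $p$-subgroups of $G$ are finite,
then every profaithful $k$-local profinite $G$-Galois extension is
consistent.
\item If $K(n) \wedge k \not\simeq \ast$ and the Sylow $p$-subgroups of $G$
are infinite, then there is a profaithful $k$-local profinite $G$-Galois
extension which is not weakly consistent, and hence not consistent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of part (1)]
Choose $U_\alpha$ meeting a Sylow $p$-subgroup trivially, so that all of
its finite quotients have order prime to $p$. For $\beta \ge \alpha$, let
$$ W_\beta = \lim_{\gamma \ge \beta}\, (E_\beta)_{hU_\alpha/U_\gamma}. $$
The $A$-module map $E_\beta \to W_\beta$ is natural in $\beta$. Since
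$E_\beta$ is $p$-local, the groups $\pi_*E_\alpha$ and $\pi_*W_\beta$ are
the invariants and the coinvariants of $U_\alpha$ on $\pi_*E_\beta$, and
the composite $E_\alpha \to E_\beta \to W_\beta$ is an equivalence. Passing
to the colimit, we see that $E_\alpha$ is an $A$-module retract of $\bE$.

The coaugmented Amitsur complex splits after applying $\bE \otimes_A -$. So
it is a limit diagram after applying $E_\alpha \otimes_A -$. This functor
is conservative and preserves limits, so $E$ is consistent.
\end{proof}

\begin{proof}[Proof of part (2)]
By a theorem of Zelmanov \cite{Zelmanov}, every infinite compact Hausdorff
group has an infinite abelian subgroup. So $G$ has an infinite closed
abelian pro-$p$ subgroup. If this subgroup is not torsion, it contains
$\ZZ_p$. If it is torsion, then it has finite exponent by Baire's theorem,
and so infinitely many of its elements have order $p$. Thus $G$ has a
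closed subgroup $P$ of one of the following two forms:
\begin{enumerate}
\item[(i)] $P = \ZZ_p$, embedded diagonally in $\prod_{m \ge 1} Q_m$, where
$Q_m = \ZZ/p^m$;
\item[(ii)] $P = \prod_{m \ge 1} Q_m$, where $Q_m = \ZZ/p$.
\end{enumerate}
Let $A \to E$ be the $P$-Galois extension of Construction~\ref{cons}.

\emph{Some nonzero Euler classes.} Let $\lambda_j$ be the standard faithful
character of $Q_j$, and regard
$V_m = \lambda_1 \oplus \cdots \oplus \lambda_m$ as a representation of
$P_m$. We claim that its Euler class in $K(n)^*(BP_m)$ is nonzero. In case
(ii), it is the element $y_1 \cdots y_m$ of
$K(n)^*[y_1,\ldots,y_m]/(y_1^{p^n},\ldots,y_m^{p^n})$. In case (i), the
ring is $K(n)^*[y]/(y^{p^{nm}})$, where $y$ is the Euler class of
$\lambda_m$. The Euler class of $\lambda_j$ is $[p^{m-j}](y)$, a unit
multiple of $y^{p^{n(m-j)}}$. The claim holds because
$$ 1 + p^n + \cdots + p^{n(m-1)} < p^{nm}. $$

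\emph{A nonzero acyclic module.} Using the inclusions
$S^{V_m} \to S^{V_{m+1}}$, define an $A$-module
$$ X = \colim_m\, (K(n) \wedge S^{V_m} \wedge R_m)^{hP_m}. $$
The units and the inclusions $S^0 \to S^{V_m}$ give compatible classes in
$\pi_0$ of the terms. The retraction $K(n) \wedge R_m \to K(n)$, followed
by the Thom isomorphism, takes the $m$th class to the Euler class of $V_m$.
So all of these classes are nonzero, and $X \not\simeq \ast$. Being a
$K(n)$-module, $X$ is a wedge of suspensions of $K(n)$, and therefore
$X_k \not\simeq \ast$. On the other hand, Lemma~\ref{lem:finite}(1) gives
$$ E \wedge_A X \simeq \colim_m K(n) \wedge S^{V_m} \wedge R_m
\simeq \ast, $$
since each $S^{V_m} \to S^{V_{m+1}}$ is non-equivariantly null.

\emph{Passage from $P$ to $G$.} Extend the Galois presheaf $\cE$ of $E$ to
all finite discrete $P$-sets by sending disjoint unions to products. For
$O \in \Orb_G$, let $\cE'(O)$ be the value of $\cE$ on the underlying
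$P$-set of $O$. Given $U \trianglelefteq_o G$, choose a finite stage
$E_\alpha$ of $E$ with $U_\alpha \le P \cap U$. By (\ref{eq:splitfinite}),
$E_\alpha \wedge_A \cE'(O) \simeq \Map(O,E_\alpha)$, naturally in
$O \in \Orb_{G/U}$. Base change to $E_\alpha$ is conservative and preserves
limits and smash products. So $\cE'$ is a profaithful global $G$-Galois
presheaf over $A$.

Its stalk $E'$ is the colimit of $\cE$ over the finite quotients of the
left $P$-space $G$. A continuous section of $G \to P \backslash G$ gives a
continuous $P$-map $G \to P$, and hence a map of $A$-algebras $E \to E'$.
So $E' \wedge_A X \simeq \ast$.

\emph{The counterexample.} Let $A'' = (A \vee X)_k$ be the localization of
the trivial square-zero extension of $A$ by $X$. The base change
$E'' = E' \wedge_A A''$ is a profaithful global $G$-Galois extension of
$A''$. Its finite stages are dualizable over $A''$, so they are $k$-local.
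They are $k$-locally faithful, as one sees by applying global faithfulness
to modules of the form $Z \wedge k$. Thus $E''$ is a profaithful $k$-local
extension. The inclusion of the ideal $X_k$ in $A''$ is an essential map
from an $E''$-acyclic module. So $A''$ is not $E''$-local, and
Corollary~\ref{cor:weak} completes the proof.
\end{proof}

\subsection{Failure of the colimit formula}\label{sec:examples}

In both of the following examples, $k = S$, the group $G$ is abelian, and
the map
$$ E' = \colim_{H \le U \le_o G} E^{hU} \to E^{hH} $$
is not an equivalence. By Theorem~\ref{thm:forward}(1), each can be made
weakly consistent by replacing $A$ with $E^{hG}$, which does not change
this map. For general discrete $G$-spectra, such behavior was found by
Davis and Wieland \cite{DW}.

\begin{ex}[Finite vcd]
The map $H\FF_p^{hC_p} \to H\FF_p$, for the trivial action, is $C_p$-Galois
\cite[Prop.~5.6.3]{Rognes}. Let $R = H\FF_p^{tS^1}$, so that
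$\pi_*R = \FF_p[u^{\pm 1}]$ with $|u| = 2$. By Lemma~\ref{lem:finite}(2),
$A = R^{hC_p} \to R$ is $C_p$-Galois. Hence
$E = R \wedge_{H\FF_p} H\overline{\FF}_p$ is a Galois extension of $A$ with
group $G = C_p \times \widehat{\ZZ}$. For $H = C_p$, the map
$\pi_0E' \to \pi_0E^{hH}$ is the proper inclusion
$$ \bigcup_m \FF_{p^m}[[y]] \subsetneq \overline{\FF}_p[[y]]. $$
\end{ex}

\begin{ex}[Profaithful]
Apply Construction~\ref{cons} to $P = G = \prod_m Q_m$, with
$Q_m = \ZZ/p^m$, and let $H$ be the diagonal copy of $\ZZ_p$. Let
$y \in \pi_{-2}K(n)^{hQ_1}$ be the Euler class of $\lambda_1$. It maps to
$(K(n) \wedge B_1)^{hQ_1} \simeq K(n) \wedge A_1$, and so to
$K(n) \wedge E'$.

An open subgroup $U$ containing $H$ contains an element
$(1,\ldots,1,0,0,\ldots)$. This element generates a finite cyclic group $F$
that surjects onto $Q_1$. The composite
$$ K(n) \wedge E^{hU} \to (K(n) \wedge E)^{hF} \to K(n)^{hF}, $$
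in which the second map is given by the retractions, sends $y$ to its
pullback to $BF$. This is nonzero by the computation of Euler classes
above. So $y$ is nonzero in $K(n)_*E'$.

On the other hand, $K(n) \wedge E^{hH} \simeq (K(n) \wedge E)^{hH}$, by
Proposition~\ref{prop:vcd}(1) and Theorem~\ref{thm:descent} applied to
$\cE_H$. The image of $y$ there comes from $\pi_{-2}K(n)^{hH}$. Since $H$
has cohomological dimension one and $K(n)_*$ is even, the descent spectral
sequence embeds this group in $\pi_{-2}K(n)$, where $y$ vanishes. So $y$ is
zero in $K(n)_*E^{hH}$.
\end{ex}

\section{Applications to Morava $E$-theory}\label{sec:morava}

We now take $k = K(n)$, $A = S_{K(n)}$, and $G = \GG_n$, and we omit $A$
from tensor products. Assumption~\ref{assumption} holds. By
\cite[Sec.~8]{BD}, there is a consistent profaithful $\GG_n$-Galois
extension $E$ of $A$, of finite vcd, with $\bE \simeq E_n$, and $B_H$ is
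the Devinatz-Hopkins spectrum $E_n^{hH}$. Every $K(n)$-local spectrum is
$E$-local, by Proposition~\ref{prop:vcd}.

\subsection{Idempotent algebras}

A commutative $R$-algebra $R'$ is \emph{idempotent} if
$R' \to R' \otimes_R R'$ is an equivalence. This property is preserved by
base change. The map $C \to \THH(C)$ is a $K(n)$-local equivalence exactly
when $C$ is an idempotent $(C \otimes C)$-algebra, and we then call $C$
\emph{$\THH$-\'etale}. Locally separable algebras are $\THH$-\'etale.

\begin{lem}\label{lem:support}
Let $C$ be $\THH$-\'etale, and let $\iota : C \to E_n$ be a map of
commutative ring spectra. Then $H = \{ g : g\iota \simeq \iota \}$ is a
closed subgroup of $\GG_n$. The germ at $g$ of the $\cC(\GG_n)$-algebra
$R = E_n \otimes_C E_n$ is $E_n$ if $g \in H$, and is trivial otherwise.
\end{lem}

\begin{proof}
The algebra $R$ is the base change of $C$ along
$C \otimes C \to E_n \otimes E_n \simeq \cC(\GG_n)$. So each germ $R_g$ is
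an idempotent $E_n$-algebra. If $I_g$ is the fiber of $E_n \to R_g$, this
means that $I_g \otimes_{E_n} R_g \simeq \ast$. Let
$\kappa = E_n/(p,u_1,\ldots,u_{n-1})$. The functor
$\pi_*(\kappa \wedge_{E_n} -)$ detects trivial $K(n)$-local $E_n$-modules,
and it has a K\"unneth isomorphism because $\pi_*\kappa$ is a graded field.
Hence either $R_g \simeq \ast$ or $R_g \simeq E_n$.

The second case occurs if and only if the map
$(1,g) : E_n \otimes E_n \to E_n$ extends over the pushout $R$, that is, if
and only if $g\iota \simeq \iota$. If $R_g \simeq \ast$, then
Lemma~\ref{lem:idem} shows that $1 = 0$ in
$R \otimes_{\cC(\GG_n)} \cC(W)$ for some clopen neighborhood $W$ of $g$. So
the complement of $H$ is open.
\end{proof}

\subsection{A characterization of the Devinatz-Hopkins spectra}

\begin{thm}\label{thm:morava}
For a map $\iota : C \to E_n$ of $K(n)$-local commutative ring spectra, the
following are equivalent.
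\begin{enumerate}
\item There is a closed subgroup $H$ of $\GG_n$, necessarily unique, such
that $C \simeq E_n^{hH}$ over $E_n$.
\item The algebra $C$ is connected and locally separable.
\item The algebra $C$ is $\THH$-\'etale, and $E_n$ is faithful over $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:converse}. They
imply (3), the faithfulness coming from Lemma~\ref{lem:base} and
Proposition~\ref{prop:vcd}(1).

Assume (3). Let $H$ be the closed subgroup of Lemma~\ref{lem:support}, and
put $B = E_n^{hH}$. The stabilizer of $\iota_H$ is also $H$. So the
$\cC(\GG_n)$-algebras $R = E_n \otimes_C E_n$ and $R' = E_n \otimes_B E_n$
have the same germs, and by Lemma~\ref{lem:germ} the maps
$$ R \to R \otimes_{\cC(\GG_n)} R' \leftarrow R' $$
are equivalences. The middle term is $E_n \otimes_{C \otimes B} E_n$. Thus
the maps of Amitsur complexes
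$$ E_n^{\otimes_C \bullet+1} \to E_n^{\otimes_{C \otimes B} \bullet+1}
\leftarrow E_n^{\otimes_B \bullet+1} $$
are equivalences in degrees $0$ and $1$. The higher terms are tensor powers
of the degree $1$ term over the degree $0$ term, so the maps are
equivalences in all degrees. The right-hand complex has totalization $B$,
by Theorem~\ref{thm:forward}(1) and Corollary~\ref{cor:weak}. We obtain a
map of commutative ring spectra $f : C \to B$ over $E_n$.

The map $f$ induces a map of $\cC(\GG_n)$-algebras $R \to R'$. On each germ
this is a map of $E_n$-algebras $\ast \to \ast$ or $E_n \to E_n$, so it is
an equivalence. It is obtained by applying
$E_n \otimes_B (-) \otimes_B E_n$ to the multiplication
$B \otimes_C B \to B$. Since $E_n$ is faithful over $B$, the multiplication
is an equivalence. Hence the fiber $I$ of $f$ satisfies
$B \otimes_C I \simeq \ast$, and so $E_n \otimes_C I \simeq \ast$. Since
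$E_n$ is faithful over $C$, we conclude that $f$ is an equivalence.
\end{proof}

\end{document}
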